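\documentclass[final]{siamltex}

\usepackage{amssymb,amsmath}

\newcommand{\dd}{{\rm d}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bGa}{{\boldsymbol\Gamma}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\av}[1]{\langle #1\rangle}

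\title{The overdamped limit of dynamic density functional theory:
A short proof by moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider colloid particles at high friction, coupled by pair potentials and
by two-body hydrodynamic interactions. Goddard, Pavliotis and Kalliadasis
showed that their density obeys a nonlocal Smoluchowski equation, with an
error of second order in the inverse friction. A short proof is given under
the same hypotheses. It uses four exact moment identities and the positivity
of the friction tensor, and no spectral theory. As a supplement, for smooth
bounded interactions, the same identities give the error bound without
assuming an asymptotic expansion.
\end{abstract}

\begin{keywords}
dynamic density functional theory, overdamped limit, hydrodynamic
interactions, moment equations, Smoluchowski equation.
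\end{keywords}

\begin{AMS}
82C22, 82C31, 35Q84, 35B40
\end{AMS}

\section{Introduction}\label{S:Intro}

\subsection{Review of existing derivations}

A colloid particle moving through a fluid sets up a flow that acts on all
the other particles. These hydrodynamic interactions make the friction depend
on the configuration. At the one-body level they produce a Kramers equation
whose friction term is nonlinear and nonlocal. Dynamic density functional
theory (DDFT) aims to replace this equation by one for the position density
$\rho$ alone. Goddard, Pavliotis and Kalliadasis \cite[Theorem 4.1]{GPK} did
so at high friction. If $\epsilon$ is the scaled inverse friction constant,
then, with an error $\cO(\epsilon^2)$, the density satisfies a continuity
equation whose flux solves a Fredholm integral equation.

Their proof assumes a Hilbert expansion of the phase space distribution and
works through four orders of it. Its ten lemmas treat, among other things,
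the null space of the nonlinear friction operator and, for the linearized
operator, the null space, self-adjointness, compactness of the resolvent and
the action on Hermite polynomials. The compactness statement needs some
reinterpretation, since the null space is infinite dimensional. We know of no
other proof of the theorem; later work such as \cite{GNSPK,GMOP} quotes it
from \cite{GPK}.

Error estimates are available for neighbouring models. Choi and Jung
\cite{CJ} obtain the rate $\epsilon^2$ for the density in a negative Sobolev
norm, with singular potentials but constant friction. Huang, Lv and Wang
\cite{HLW} treat a scalar nonlocal friction with noise of constant strength,
which leads to a different limit equation. Neither covers the present model.

\subsection{Starting from the moments of the Kramers equation}

Eliminating the momentum by taking moments is a classical idea, going back to
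Brinkman \cite{Brinkman}. See \cite{Risken} for an account, \cite{DKP} for
position-dependent friction and \cite{MT} for interacting particles. The
Lyapunov operator in our second-moment equation is also familiar from small
mass limits with matrix friction \cite{HMVW}.

In DDFT, the equations for the density and the current were derived by Archer
\cite{Archer} and, with hydrodynamic interactions, by Goddard \emph{et al.}\
\cite{GNSPK,GNSYK}. They contain the unknown kinetic stress
$\bS=\int\dd\bp\,(\bp\otimes\bp-\one)f$, where $f$ is the one-body
distribution. The essential point is that $\bS=\cO(\epsilon^2)$. In
\cite{Archer} this term is neglected on heuristic grounds, and in
\cite{GNSPK} the bound is taken from \cite{GPK}.

\subsection{Toward a shorter proof}

We obtain this bound from the next two moment equations. Once the current
$\bJ$ is known to be $\cO(\epsilon)$, the nonlocal part of the friction is
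merely an additional force of size $\epsilon$. The remaining friction acts on
the higher moments, at each point of space, as a positive definite matrix.
Writing $\bQ$ for the third moment, we thus find in turn
\[
 \bJ=\cO(\epsilon),\qquad \bQ=\cO(\epsilon),\qquad \bS=\cO(\epsilon^2).
\]
Each step uses only the injectivity of a positive operator, and no equation
in phase space has to be solved. From \cite{GPK} we keep two ideas, both
reproved below: averaging the positivity of the friction tensor, and using
preservation of non-negativity to remove the first-order correction to $\rho$.

Section \ref{S:Model} sets out the model and the results. Section
\ref{S:Moments} proves the three bounds above, and Section
\ref{S:Smoluchowski} deduces the theorem of \cite{GPK}; these two sections
are the whole proof. Section \ref{S:Conclusions} lists some open problems.
Appendix \ref{A:Error}, which that proof does not use, establishes the
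supplementary error estimate.

\section{The model and statement of the main results}\label{S:Model}

There are $N$ identical particles of mass $m$ in $\R^3$, at temperature $T$
and with friction constant $\gamma$. We use the scaling of \cite{GPK}. With
$\tau$ the physical time and $U$ the physical potential, put
\begin{equation}\label{scaling}
 \epsilon=\gamma^{-1}\sqrt{k_BT/m},\qquad t=\frac{k_BT}{m\gamma}\,\tau,
 \qquad V=\frac{U}{k_BT}.
\end{equation}
The symmetric probability density $f^{(N)}$ of the positions and momenta obeys
\[
 \Big[\epsilon^2\partial_t+\epsilon\sum_i\big(\bp_i\cdot\nabla_{\br_i}
 -\nabla_{\br_i}V\cdot\nabla_{\bp_i}\big)\Big]f^{(N)}
 =\sum_{i,j}\nabla_{\bp_i}\cdot
 \big[\bGa_{ij}(\bp_j+\nabla_{\bp_j})f^{(N)}\big].
\]
Let $f^{(n)}$ be $N!/(N-n)!$ times its $n$-particle marginal, and let
$f=f^{(1)}$. The modelling assumptions of \cite{GPK} are as follows.
\begin{itemize}
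\item {\bf Assumption 1} [Pair potential]
$V=\sum_iV_1(\br_i,t)+\frac12\sum_{i\ne j}V_2(\br_i,\br_j)$, with $V_2$
symmetric. We write $U_j=k_BT\,V_j$.
\item {\bf Assumption 2} [Pair friction] There are symmetric $3\times3$
matrices $\bZ_1$, $\bZ_2$ with
\[
 \bGa_{ii}=\one+\sum_{\ell\ne i}\bZ_1(\br_i,\br_\ell),\qquad
 \bGa_{ij}=\bZ_2(\br_i,\br_j)\quad(i\ne j),
\]
and $\bGa=(\bGa_{ij})\ge\delta\one$ for some constant $\delta>0$.
\item {\bf Assumption 3} [Enskog closure] For some $g$ independent of
$\epsilon$,
\[
 f^{(2)}(\br,\bp,\br',\bp',t)=g(\br,\br')f(\br,\bp,t)f(\br',\bp',t).
\]
\end{itemize}
We also adopt the standing convention of \cite[Section 2]{GPK}: $f$ is
positive, and the functions that occur have enough regularity and decay for
the integrals below to converge absolutely and for integration by parts to
leave no boundary terms.

Write $\nabla=\nabla_{\br}$ and $\av{\phi}=\int\dd\bp\,\phi(\bp)f$, and define
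\[
 \rho=\av{1},\qquad \bJ=\av{\bp},\qquad \bS=\av{\bp\otimes\bp-\one},\qquad
 \bQ=\av{\bp\otimes\bp\otimes\bp}.
\]
Let $\cK_0$, $\cK_1$, $\cK_2$ be the integral operators with kernels
$g\nabla V_2$, $g\bZ_1$, $g\bZ_2$; for example,
$\cK_2\by(\br)=\int\dd\br'\,g(\br,\br')\bZ_2(\br,\br')\by(\br')$. Set
\[
 \bE_\rho=\nabla V_1+\cK_0\rho,\qquad \bB_\rho=\one+\cK_1\rho,\qquad
 \cH_\rho\by=\bB_\rho\by+\rho\,\cK_2\by .
\]
Now integrate the $N$-body equation over particles $2,\dots,N$. The terms
with $i\ne1$ are divergences and drop out. The others involve only $f$ and
$f^{(2)}$, and Assumption 3 gives the one-body Kramers equation of \cite{GPK}
in the form
\begin{equation}\label{Kramers}
 \epsilon^2\partial_tf+\epsilon\,\bp\cdot\nabla f
 =\nabla_{\bp}\cdot\big[\bB_\rho(\bp+\nabla_{\bp})f+\bF f\big],
 \qquad \bF=\epsilon\bE_\rho+\cK_2\bJ .
\end{equation}

One further hypothesis is in force throughout \cite{GPK}, from the start of
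Section 3 there: $f$ is a convergent series $\sum_n\epsilon^nf_n$ that may be
manipulated term by term. We need only the following part of it.
\begin{itemize}
\item {\bf Assumption 4} [Hilbert expansion] For each polynomial $\phi$ of
degree at most four, the moment $u=\av{\phi}$ has an expansion
\[
 u=u_0+\epsilon u_1+\epsilon^2u_2+\cO(\epsilon^3)
\]
with coefficients independent of $\epsilon$. The first derivatives of $u$,
and $\cK_0\rho$, $\cK_1\rho$ and $\cK_2\bJ$, may be expanded term by term.
All remainders are locally uniform on $\R^3\times(0,t_0]$. The expansion
$\rho=\rho_0+\epsilon\psi+\cO(\epsilon^2)$, where $\psi:=\rho_1$, holds
locally uniformly on $\R^3\times[0,t_0]$.
\end{itemize}
The last clause is how the initial condition enters in
\cite[Section 3.4]{GPK}. The other moments are allowed an initial layer.

In this notation, the Smoluchowski equation is
\begin{equation}\label{Smol}
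 \partial_t\rho_0+\nabla\cdot\ba=0,\qquad
 \cH_{\rho_0}\ba=-\nabla\rho_0-\rho_0\bE_{\rho_0}.
\end{equation}
Its linearization, which is the equation for $\psi$ in
\cite[Section 3.4]{GPK}, is
\begin{equation}\label{Lin}
\begin{gathered}
 \partial_t\psi+\nabla\cdot\ba_2=0,\\
 \cH_{\rho_0}\ba_2=-\nabla\psi-\psi\bE_{\rho_0}-\rho_0\cK_0\psi
 -(\cK_1\psi)\ba-\psi\,\cK_2\ba .
\end{gathered}
\end{equation}

\begin{theorem}[Smoluchowski equation]\label{T:Main}
Let Assumptions 1--4 hold, and let $f$ solve (\ref{Kramers}) on $[0,t_0]$ with
\begin{equation}\label{initial}
 f(\br,\bp,0)=\rho^{\rm in}(\br)M(\bp),\qquad
 M(\bp)=(2\pi)^{-3/2}{\rm e}^{-|\bp|^2/2},
\end{equation}
where $\rho^{\rm in}$ does not depend on $\epsilon$. Suppose that (\ref{Lin})
preserves non-negativity. Then $\rho=\rho_0+\cO(\epsilon^2)$ for
$0\le\tau\le m\gamma t_0/(k_BT)$, where $\rho_0$ starts from $\rho^{\rm in}$
and satisfies
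\[
 \partial_\tau\rho_0=-\frac{k_BT}{m\gamma}\,\nabla\cdot\ba .
\]
At each time, $\ba$ is the unique solution of
\begin{align*}
 &\Big[\one+\int\dd\br'\,g(\br,\br')\rho_0(\br')\bZ_1(\br,\br')\Big]\ba(\br)
 +\rho_0(\br)\int\dd\br'\,g(\br,\br')\bZ_2(\br,\br')\ba(\br')\\
 &\qquad=-\nabla\rho_0(\br)-\frac{\rho_0(\br)}{k_BT}\Big[\nabla U_1(\br)
 +\int\dd\br'\,g(\br,\br')\rho_0(\br')\nabla U_2(\br,\br')\Big].
\end{align*}
\end{theorem}

This is \cite[Theorem 4.1]{GPK}. For smooth interactions, both Assumption 4
and the hypothesis on (\ref{Lin}) can be dropped, and one obtains a norm
estimate for the density of the kind asked for in \cite[Section 5]{GPK}.
Here $\cS$ denotes the Schwartz space.

\begin{theorem}[Error estimate]\label{T:Error}
Let Assumptions 1--3 hold, and let $\nabla V_1$, $g\nabla V_2$, $g\bZ_1$ and
$g\bZ_2$ be smooth and bounded, with bounded derivatives of every order. For
each small $\epsilon$, let $f>0$ solve (\ref{Kramers}) and (\ref{initial}),
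with $M^{-1/2}f\in C^1([0,t_0];\cS(\R^6))$; no uniformity in $\epsilon$ is
assumed. Let $\rho_0,\ba\in C^1([0,t_0];\cS(\R^3))$ solve (\ref{Smol}) with
initial density $\rho^{\rm in}$. Then there is a constant $C$ such that, for
all small $\epsilon$,
\[
 \sup_{0\le t\le t_0}\|\rho(t)-\rho_0(t)\|_{L^1}\le C\epsilon^2 .
\]
\end{theorem}

\section{The moment equations}\label{S:Moments}

\subsection{Four identities}

Let $\cB_\rho$ act on a tensor by applying the symmetric matrix
$\bB_\rho=(B_{ij})$ to each index and adding the results. Thus, summing over
$\ell$,
\[
 \cB_\rho\bS=\bB_\rho\bS+\bS\bB_\rho,\qquad
 (\cB_\rho\bQ)_{ijk}=B_{i\ell}Q_{\ell jk}+B_{j\ell}Q_{i\ell k}
 +B_{k\ell}Q_{ij\ell}.
\]
Multiplying (\ref{Kramers}) by a polynomial $\phi(\bp)$ and integrating by
parts gives
\[
 \epsilon^2\partial_t\av{\phi}
 +\av{\bB_\rho\bp\cdot\nabla_{\bp}\phi-\bB_\rho:\nabla_{\bp}^2\phi}
 =-\epsilon\nabla\cdot\av{\bp\,\phi}-\bF\cdot\av{\nabla_{\bp}\phi}.
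\]
For $\phi=1$, $p_i$, $p_ip_j-\delta_{ij}$ and $p_ip_jp_k$, this reads
\begin{subequations}
\begin{align}
 \epsilon\,\partial_t\rho&=-\nabla\cdot\bJ,\label{m0}\\
 (\epsilon^2\partial_t+\cH_\rho)\bJ
 &=-\epsilon\big(\nabla\rho+\rho\bE_\rho+\nabla\cdot\bS\big),\label{m1}\\
 (\epsilon^2\partial_t+\cB_\rho)\bS
 &=-\epsilon\nabla\cdot\bQ+\epsilon(\nabla\cdot\bJ)\one
 -\bF\otimes\bJ-\bJ\otimes\bF,\label{m2}\\
 \big[(\epsilon^2\partial_t+\cB_\rho)\bQ\big]_{ijk}
 &=-\epsilon\nabla\cdot\av{\bp\,p_ip_jp_k}
 +\sum_{\rm cyc}\big(2B_{ij}J_k-F_i\av{p_jp_k}\big).\label{m3}
\end{align}
\end{subequations}
The last sum is over the three cyclic permutations of $(i,j,k)$.

\subsection{Positivity of the friction}

The first lemma follows the averaging argument of \cite[Appendix A.1]{GPK}.

\begin{lemma}\label{L:Positive}
For every vector field $\bv(\br)$ for which the integrals converge absolutely,
\begin{equation}\label{positive}
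 \bB_\rho\ge\delta\one,\qquad
 \int\dd\br\,\bv\cdot\cH_\rho(\rho\bv)\ge\delta\int\dd\br\,\rho|\bv|^2 .
\end{equation}
Under Assumption 4, the same is true with $\rho_0$ in place of $\rho$.
\end{lemma}

\begin{proof}
By truncation and dominated convergence, we may take $\bv$ bounded and of
compact support. Let $\Ex$ be the average with respect to $f^{(N)}$, and put
$\bv_i=\bv(\br_i)$. The one- and two-body position densities are $\rho$ and
$g(\br,\br')\rho(\br)\rho(\br')$, so Assumption 2 gives
\[
 \Ex\sum_i\bv_i\cdot\bGa_{ii}\bv_i=\int\dd\br\,\rho\,\bv\cdot\bB_\rho\bv,
 \qquad
 \Ex\sum_{i,j}\bv_i\cdot\bGa_{ij}\bv_j=\int\dd\br\,\bv\cdot\cH_\rho(\rho\bv).
\]
Both sums are at least $\delta\sum_i|\bv_i|^2$, whose average is
$\delta\int\dd\br\,\rho|\bv|^2$. Since $\bv$ is arbitrary and $\rho>0$, this
proves (\ref{positive}). For the last statement, let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{L:Divide}
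Under Assumption 4, $\cB_{\rho_0}$ and $\cH_{\rho_0}$ are injective. Let
$(\cL,u)$ be $(\cH,\bJ)$, $(\cB,\bS)$ or $(\cB,\bQ)$, and let $n\in\{1,2\}$.
Then, for $t>0$,
\[
 (\epsilon^2\partial_t+\cL_\rho)u=\cO(\epsilon^n)
 \quad\Longrightarrow\quad u=\cO(\epsilon^n).
\]
\end{lemma}

\begin{proof}
The eigenvalues of $\cB_{\rho_0}$ at a point are sums of eigenvalues of
$\bB_{\rho_0}$, and so are positive. If $\cH_{\rho_0}\by=0$, then
$\by=\rho_0\bv$ with $\bv=-\bB_{\rho_0}^{-1}\cK_2\by$. Lemma
\ref{L:Positive} gives $\int\dd\br\,\rho_0|\bv|^2=0$, and hence $\by=0$.

If the first nonzero coefficient $u_k$ of $u$ had $k<n$, the terms of order
$\epsilon^k$ in the hypothesis would give $\cL_{\rho_0}u_k=0$, contrary to
injectivity.
\end{proof}

\subsection{Closure of the equations}

\begin{proposition}\label{P:Closure}
Under Assumptions 1--4, for $t>0$ we have $\bJ=\cO(\epsilon)$,
$\bQ=\cO(\epsilon)$ and $\bS=\cO(\epsilon^2)$. The flux $\bj=\bJ/\epsilon$
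satisfies
\begin{equation}\label{closed}
 \partial_t\rho+\nabla\cdot\bj=0,\qquad
 \cH_\rho\bj=-\nabla\rho-\rho\bE_\rho+\cO(\epsilon^2).
\end{equation}
\end{proposition}

\begin{proof}
We apply Lemma \ref{L:Divide} three times. Each bound obtained says that
certain coefficients vanish, so by Assumption 4 it also holds for first
derivatives.
\begin{enumerate}
\item The right-hand side of (\ref{m1}) is $\cO(\epsilon)$. Hence
$\bJ=\cO(\epsilon)$, and so $\bF=\cO(\epsilon)$.
\item The right-hand side of (\ref{m3}) is now $\cO(\epsilon)$. Hence
$\bQ=\cO(\epsilon)$.
\item The right-hand side of (\ref{m2}) is now $\cO(\epsilon^2)$. Hence
$\bS=\cO(\epsilon^2)$.
\end{enumerate}
Dividing (\ref{m0}) and (\ref{m1}) by $\epsilon$ gives (\ref{closed}), the
error term being $-\nabla\cdot\bS-\epsilon^2\partial_t\bj$.
\end{proof}

\section{The Smoluchowski equation}\label{S:Smoluchowski}

By (\ref{closed}), the exact density and flux satisfy the Smoluchowski
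equation up to a residual $\cO(\epsilon^2)$. It remains to compare $\rho$
with $\rho_0$.

\medskip
{\it Proof of Theorem \ref{T:Main}}.
Put $\ba=\bJ_1$ and $\ba_2=\bJ_2$, and insert
\[
 \rho=\rho_0+\epsilon\psi+\cO(\epsilon^2),\qquad
 \bj=\ba+\epsilon\ba_2+\cO(\epsilon^2)
\]
into (\ref{closed}). The terms of order $1$ are (\ref{Smol}), and those of
order $\epsilon$ are (\ref{Lin}). Since $\rho^{\rm in}$ does not depend on
$\epsilon$, we have $\rho_0=\rho^{\rm in}$ and $\psi=0$ at $t=0$. By
linearity, $\psi$ and $-\psi$ both solve (\ref{Lin}) with zero initial value,
so both are non-negative. Thus $\psi\equiv0$ and
$\rho=\rho_0+\cO(\epsilon^2)$. Undoing the scaling (\ref{scaling}) turns
(\ref{Smol}) into the stated equations, and $\ba$ is unique because
$\cH_{\rho_0}$ is injective. \hfill$\square$
\medskip

When $\bZ_2\equiv0$, the operator $\cH_{\rho_0}$ is multiplication by
$\bB_{\rho_0}$. One then recovers the diffusion tensor
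$\frac{k_BT}{m\gamma}\bB_{\rho_0}^{-1}$ of \cite[Corollary 4.2]{GPK}, which
is positive definite by Lemma \ref{L:Positive}.

\section{Conclusions and open problems}\label{S:Conclusions}

The overdamped limit with two-body hydrodynamic interactions follows from the
equations for the moments of degree at most three. The momentum dependence of
$f_0$ and $f_1$, which is determined in \cite{GPK}, is not needed. Nor is a
separate computation of the equation for $\psi$: it is the linearization of
(\ref{Smol}) because the residual in (\ref{closed}) has no term of order
$\epsilon$.

Once (\ref{Kramers}) is given, the $N$-body distribution enters only through
(\ref{positive}). Both theorems therefore apply to solutions of
(\ref{Kramers}) that satisfy these two inequalities, whether or not the
Enskog closure is exact. By the Cauchy--Schwarz inequality, they hold for
every density of mass $N$ if $N(\sup|g\bZ_1|+\sup|g\bZ_2|)<1$.

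As in \cite{GPK}, the existence of solutions has been assumed; see
\cite{GMOP} for the limit equation on bounded domains. It would be
interesting to extend Theorem \ref{T:Error} to hard spheres, where the
kernels are singular, and to a pair distribution $g$ that depends on $\rho$.
We also do not know when its constant can be chosen independently of $t_0$.

\appendix
\section{Proof of Theorem \ref{T:Error}}\label{A:Error}

The proof repeats the three steps of Proposition \ref{P:Closure}. Lemma
\ref{L:Bounds} takes the place of Assumption 4, and Lemma \ref{L:Relax} that
of Lemma \ref{L:Divide}.

Constants are independent of $t\in[0,t_0]$ and of small $\epsilon$. In this
appendix, $u=\cO(\theta)$ means that every Schwartz seminorm of $u(\cdot,t)$
is at most a constant times $\theta(t)$. Put $w=(1+|\br|^2)^2$ and
$\|u\|_w^2=\int\dd\br\,w|u|^2$. Then $|\nabla w|\le2w$, the function $1/w$ is
integrable, and $\|u\|_{L^1}\le C\|u\|_w$. Each spatial derivative of
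$\cK_iu$, including that of order zero, is bounded by a constant times
$\|u\|_{L^1}$. Since $\|\rho\|_{L^1}=N$ and $\bB_\rho\ge\delta\one$, the
fields $\bE_\rho$, $\bB_\rho$ and $\bB_\rho^{-1}$ are uniformly bounded, as
is each of their spatial derivatives.

\subsection{Uniform bounds}

We combine the usual entropy bound on the flux, as in \cite{PS}, with an
energy estimate.

\begin{lemma}\label{L:Bounds}
For every polynomial $\phi$, $\av{\phi}=\cO(1)$.
\end{lemma}

\begin{proof}
With $h=f/M$, $\bj=\bJ/\epsilon$ and $\bG=\bE_\rho+\cK_2\bj$, equation
(\ref{Kramers}) becomes
\begin{equation}\label{hform}
 M\big(\partial_th+\epsilon^{-1}\bp\cdot\nabla h\big)
 =\nabla_{\bp}\cdot\big[M\big(\epsilon^{-2}\bB_\rho\nabla_{\bp}h
 +\epsilon^{-1}\bG h\big)\big].
\end{equation}
The field $\bv=\nabla_{\bp}\ln h$ has $\int\dd\bp\,f\bv=\epsilon\bj$, so
Jensen's inequality gives
$\int\dd\bp\,f\,\bv\cdot\bB_\rho\bv\ge\epsilon^2\,\bj\cdot\bB_\rho\bj/\rho$.
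Multiply (\ref{hform}) by $\ln(wh)$ and integrate. (To justify this, replace
$\ln f$ by $\ln(f+\kappa)$, integrate in time and let $\kappa\downarrow0$.)
Using (\ref{positive}) and $\|\bj\|_{L^1}^2\le N\int\dd\br\,|\bj|^2/\rho$,
we get
\begin{align*}
 \frac{\dd}{\dd t}\int\dd\br\,\dd\bp\,f\ln(wh)
 &\le-\int\dd\br\,\frac{\bj\cdot\cH_\rho\bj}{\rho}
 +\int\dd\br\,\bj\cdot(\nabla\ln w-\bE_\rho)\\
 &\le-\frac{\delta}{2N}\|\bj\|_{L^1}^2+C .
\end{align*}
The integral on the left is initially finite and independent of $\epsilon$.
It is bounded below, because $f\ln(wh)\ge f-M/w$. Hence
\begin{equation}\label{fluxbound}
 \int_0^{t_0}\dd t\,\|\bj\|_{L^1}^2\le C .
\end{equation}

Now fix $n\ge0$, let $\dd\nu=w^nM\,\dd\br\,\dd\bp$ and
$h_\alpha=\partial_{\br}^\alpha h$, and define
\[
 X_k^2=\sum_{|\alpha|\le k}\int\dd\nu\,h_\alpha^2,\qquad
 Y_k^2=\epsilon^{-2}\sum_{|\alpha|\le k}\int\dd\nu\,
 |\nabla_{\bp}h_\alpha|^2,\qquad Y_{-1}=0 .
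\]
Apply $\partial_{\br}^\alpha$ to (\ref{hform}), multiply by $w^nh_\alpha$ and
integrate. In the transport term, integrate by parts first in $\br$ and then
in $\bp$, using $\bp M=-\nabla_{\bp}M$. The result is
\[
 \frac12\frac{\dd}{\dd t}\int\dd\nu\,h_\alpha^2
 =\int\dd\nu\,\frac{\nabla_{\bp}h_\alpha}{\epsilon}\cdot
 \Big[nh_\alpha\nabla\ln w-\partial_{\br}^\alpha
 \Big(\bB_\rho\frac{\nabla_{\bp}h}{\epsilon}+\bG h\Big)\Big].
\]
Summing over $|\alpha|\le k$ and using the Leibniz rule gives
\[
 \frac12\frac{\dd}{\dd t}X_k^2+\delta Y_k^2
 \le CY_k\big[Y_{k-1}+(1+\|\bj\|_{L^1})X_k\big],
\]
and therefore
\[
 \frac{\dd}{\dd t}X_k^2+\delta Y_k^2
 \le CY_{k-1}^2+C(1+\|\bj\|_{L^1}^2)X_k^2 .
\]
Initially $h=\rho^{\rm in}$. By (\ref{fluxbound}), Gronwall's lemma and
induction on $k$, we obtain $\sup_tX_k^2+\int_0^{t_0}\dd t\,Y_k^2\le C_{k,n}$.
Finally, $|\partial_{\br}^\alpha\av{\phi}|^2\le C\int\dd\bp\,Mh_\alpha^2$.
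Since $k$ and $n$ are arbitrary, Sobolev embedding completes the proof.
\end{proof}

\subsection{Relaxation}

\begin{lemma}\label{L:Relax}
Let $\cL$ be $\cB$ or $\cH$, let $u\in C^1([0,t_0];\cS(\R^3))$, and let
$\theta(t)>0$ be such that ${\rm e}^{\delta t/(4\epsilon^2)}\theta(t)$ is
non-decreasing. If $(\epsilon^2\partial_t+\cL_\rho)u=\cO(\theta)$ and
$u(0)=\cO(\theta(0))$, then $u=\cO(\theta)$. Moreover, $\cH_\rho$ has a
uniformly bounded inverse for the norm $\|\cdot\|_w$, and this inverse maps
$\cO(1)$ fields to $\cO(1)$ fields.
\end{lemma}

\begin{proof}
For $x(t)\ge0$, Gronwall's lemma and the condition on $\theta$ show that
\begin{equation}\label{scalar}
 \frac{\epsilon^2}{2}\frac{\dd}{\dd t}x^2\le-\frac{\delta}{3}x^2+C\theta x
 \ \mbox{ and }\ x(0)\le C\theta(0)
 \quad\Longrightarrow\quad x\le C'\theta .
\end{equation}
For $\cL=\cB$, on tensors of any positive rank, apply this at fixed $\br$ to
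$x=w^n|\partial_{\br}^\alpha u|$, by induction on $|\alpha|$. The terms in
which derivatives fall on $\bB_\rho$ are controlled by the induction
hypothesis.

For $\cL=\cH$, we regularize the weight in (\ref{positive}). Let
$\mu=\rho+\eta/w$ with $0<\eta\le1$, and write $\by=\mu^{1/2}\bz$. Then
\[
 \int\dd\br\,\frac{\by\cdot\cH_\rho\by}{\mu}
 =\int\dd\br\,\big[\bz\cdot\bB_\rho\bz
 +\rho\mu^{-1/2}\bz\cdot\cK_2(\mu^{1/2}\bz)\big].
\]
Both $\rho\mu^{-1/2}$ and $\mu^{1/2}$ differ from $\rho^{1/2}$ by at most
$(\eta/w)^{1/2}$. Replacing them by $\rho^{1/2}$ changes the right-hand side
by at most $C\eta^{1/2}\|\bz\|_{L^2}^2$, since $g\bZ_2$ is bounded. After the
replacement it is at least $\delta\|\bz\|_{L^2}^2$, by (\ref{positive}). We
can thus fix $\eta$, independently of $\epsilon$ and $t$, so that
\begin{equation}\label{coercive}
 \int\dd\br\,\frac{\by\cdot\cH_\rho\by}{\mu}
 \ge\frac{\delta}{2}\int\dd\br\,\frac{|\by|^2}{\mu}.
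\end{equation}
By Lemma \ref{L:Bounds}, $\eta/w\le\mu\le C/w$. The Lax--Milgram lemma now
gives the bounded inverse, and the identity
$\by=\bB_\rho^{-1}(\cH_\rho\by-\rho\,\cK_2\by)$ gives the statement about
$\cO(1)$ fields.

By (\ref{m0}) and Lemma \ref{L:Bounds},
$\epsilon^2|\partial_t\mu|=\epsilon|\nabla\cdot\bJ|\le C\epsilon\mu$.
Together with (\ref{coercive}), this shows that (\ref{scalar}) applies to
$x^2=\int\dd\br\,|u|^2/\mu$ for small $\epsilon$. Hence
$\|u\|_{L^1}\le C\theta$, and so $\rho\,\cK_2u=\cO(\theta)$. It follows that
$(\epsilon^2\partial_t+\bB_\rho)u=\cO(\theta)$, which is the case already
treated.
\end{proof}

\subsection{Comparison with the limit equation}

The moments $\bJ$, $\bQ$ and $\bS$ vanish at $t=0$. Using Lemmas
\ref{L:Bounds} and \ref{L:Relax} in (\ref{m1}), we get $\bJ=\cO(\epsilon)$,
so $\bF$ and each of its spatial derivatives is bounded by $C\epsilon$. Then
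(\ref{m3}) gives $\bQ=\cO(\epsilon)$, and (\ref{m2}) gives
$\bS=\cO(\epsilon^2)$.

Let $\hat\ba=-\cH_\rho^{-1}(\nabla\rho+\rho\bE_\rho)$, which is $\cO(1)$.
Differentiating the equation $\cH_\rho\hat\ba=-\nabla\rho-\rho\bE_\rho$ in
time, and using $\partial_t\rho=-\nabla\cdot\bj=\cO(1)$, shows that
$\partial_t\hat\ba=\cO(1)$. By (\ref{m1}),
\[
 (\epsilon^2\partial_t+\cH_\rho)(\bj-\hat\ba)
 =-\nabla\cdot\bS-\epsilon^2\partial_t\hat\ba=\cO(\epsilon^2).
\]
Since $\bj-\hat\ba=\cO(1)$ at $t=0$, Lemma \ref{L:Relax} yields
\begin{equation}\label{layer}
 \bj-\hat\ba=\cO(\theta),\qquad
 \theta(t)=\epsilon^2+{\rm e}^{-\delta t/(4\epsilon^2)}.
\end{equation}

Put $\sigma=\rho-\rho_0$ and $\bb=\hat\ba-\ba+\bB_\rho^{-1}\nabla\sigma$.
Subtracting the equations for $\hat\ba$ and $\ba$ gives
\[
 \cH_\rho\bb=\rho\,\cK_2(\bB_\rho^{-1}\nabla\sigma)-\sigma\bE_\rho
 -\rho_0\cK_0\sigma-(\cK_1\sigma)\ba-\sigma\,\cK_2\ba .
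\]
After an integration by parts in the first term, each term on the right has
$w$-norm at most $C\|\sigma\|_w$. Hence $\|\bb\|_w\le C\|\sigma\|_w$. The two
continuity equations give
\[
 \partial_t\sigma=\nabla\cdot(\bB_\rho^{-1}\nabla\sigma-\bb)
 -\nabla\cdot(\bj-\hat\ba).
\]
Multiply by $w\sigma$ and integrate. As $\bB_\rho^{-1}\ge c\one$ for some
$c>0$, we obtain from (\ref{layer})
\begin{align*}
 \frac12\frac{\dd}{\dd t}\|\sigma\|_w^2
 &\le-c\|\nabla\sigma\|_w^2
 +C\|\sigma\|_w\big(\|\nabla\sigma\|_w+\|\sigma\|_w+\theta\big)\\
 &\le C\|\sigma\|_w\big(\|\sigma\|_w+\theta\big).
\end{align*}
Since $\sigma=0$ at $t=0$, Gronwall's lemma gives
\[
 \|\sigma\|_{L^1}\le C\|\sigma\|_w\le C\int_0^{t_0}\dd t\,\theta(t)
 \le C\epsilon^2 .
\]
This proves Theorem \ref{T:Error}. \hfill$\square$

\end{document}
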